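\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent\bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[thm]{Corollary}
\def\S{\mathbb S}
\def\R{\mathbb R}
\def\coind{{\rm coind}}

\title{Local chromatic number and topological obstructions:\\
a direct proof from the Borsuk-Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simonyi, Tardos, and Vre\'cica proved that a strongly topologically
$t$-chromatic graph, $t\ge3$, has local chromatic number at least
$\lfloor t/2\rfloor+2$, and that for even $t$ the word ``strongly'' cannot be
dropped. Their lower bound rests on a coincidence theorem for maps of spheres
into complexes, whose critical case has been proved with cohomology or with
homotopy groups. We derive the bound from the ordinary Borsuk-Ulam theorem by
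a dimension count and an explicit homotopy, in which the center of the sphere
slides to its surface. For the separating example we replace Bier spheres and
iterated subdivisions by a single formula.

\bigskip\noindent
{\it Mathematics Subject Classification.} Primary 05C15; Secondary 55M20.

\noindent
{\it Key words and phrases.} Local chromatic number, box complex, antipodal
coincidence, Borsuk-Ulam theorem.
\end{abstract}

\section{Introduction}

A proper coloring of a graph may use many colors and still show only a few of
them to each vertex. Erd\H{o}s, F\"uredi, Hajnal, Komj\'ath, R\"odl, and Seress
\cite{EFHKRS} introduced a parameter that measures how far this can go. Graphs
below are finite and simple, and $N(v)$ is the set of neighbors of $v$.

\begin{defi} {\rm(\cite{EFHKRS})}
The {\em local chromatic number} $\psi(G)$ is the least $k$ such that, in some
proper coloring of $G$, each set $N(v)$ carries at most $k-1$ colors.
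\end{defi}

The chromatic number $\chi(G)$ can be arbitrarily large when $\psi(G)=3$
\cite{EFHKRS}. Simonyi and Tardos \cite{ST} found that this cannot happen if
$\chi(G)$ is large for a topological reason. They considered two conditions
forcing $\chi(G)\ge t$, and showed that the weaker one gives
$\psi(G)\ge\lceil t/2\rceil+1$. Simonyi, Tardos, and Vre\'cica \cite{STV} then
showed that $\psi$ tells the two conditions apart. For $t=2r\ge4$ the stronger
one forces $\psi(G)\ge r+2$, while the weaker one allows $\psi(G)=r+1$.

The difficult step of this lower bound is quoted in \cite{STV} from the
topological literature. It says that for $d\ge1$ every map from $\S^{2d}$ to a
$d$-dimensional complex identifies two antipodal points. This was proved by
\v{S}\v{c}epin \cite{Scep} and by Jaworowski \cite{Jaw}; it is also attributed
to Hopf, see \cite{EILM,VS} for the history. According to \cite{Vr},
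\v{S}\v{c}epin's argument depends on the homotopy group $\pi_{2d}$ of a wedge
of $d$-spheres. Vre\'cica's proof \cite{Vr} uses the Smith exact sequence, the
cohomology ring of projective space, and the K\"unneth formula. A third route
embeds the complex in a $2d$-manifold and applies a coincidence theorem for
maps between manifolds, cf.\ \cite{AKV}. With $\S^{2d+1}$ in place of $\S^{2d}$
the statement is easy: one realizes the complex in $\R^{2d+1}$ and applies the
Borsuk-Ulam theorem. Remark~2 of \cite{STV} records this argument, extends it
to $\S^2$ by means of a universal cover, and notes that it does not reach
$\S^{2d}$ for $d>1$. Recent applications \cite{CCMY,EILM} also quote the
critical case rather than prove it.

In this note we show that the realization in $\R^{2d+1}$ does settle the
critical case. The point is that the differences of points of a $d$-dimensional
polyhedron form a set of dimension at most $2d$, and so miss some arbitrarily
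short vector. Section~\ref{lower} turns this into a proof of the lower bound
for all $t\ge3$ at once. The homotopy used there is modeled on one of Hopf
\cite{Hopf}, as explained in Remark~2 below. Section~\ref{versus} gives a direct
proof for the separating example. Beyond elementary linear algebra and
compactness, the only result our proofs use is the Borsuk-Ulam theorem. The
theorems themselves are known; the contribution lies in the proofs.

\section{Preliminaries}

\subsection{The Borsuk-Ulam theorem}

Our terminology is that of \cite{Mat}. We write $[m]=\{1,\dots,m\}$, and $\S^n$
is the unit sphere of $\R^{n+1}$. A map $f$ from $\S^n$ to a Euclidean space is
{\em odd} if $f(-x)=-f(x)$ for all $x$. More generally, a continuous map between
spaces with involutions is a {\em $\mathbb Z_2$-map} if it commutes with the
involutions, where spheres carry $x\mapsto-x$. For a space $T$ with an
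involution, $\coind(T)\ge n$ means that there is a $\mathbb Z_2$-map
$\S^n\to T$.

\medskip\noindent
{\bf Borsuk-Ulam Theorem.} (See \cite[Theorem 2.1.1]{Mat}.)
{\em\begin{description}
\item[(i)] There is no continuous odd map $\S^{n+1}\to\S^n$.
\item[(ii)] If $F:\S^n\times[0,1]\to\R^{n+1}$ is continuous, $F(\cdot,0)$ is
odd, and $F(\cdot,1)$ is constant, then $F$ has a zero.
\end{description}}

We use form (ii), which follows from (i) in the usual way. If $F$ had no zero,
then $(\sqrt{1-s^2}\,x,\,s)\mapsto F(x,s)/|F(x,s)|$ would be a continuous map
from the upper hemisphere of $\S^{n+1}$ to $\S^n$. Being odd on the equator, it
would extend to an odd map on all of $\S^{n+1}$.

\subsection{The two topological obstructions}

We need the box complex and the hom space only as spaces with an involution,
so we give the definitions of \cite{STV} in barycentric coordinates.

\begin{defi}\label{box}
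The body $\|B_0(G)\|$ of the {\em box complex} of $G$ consists of the pairs
$(\alpha,\beta)$ of functions $V(G)\to[0,\infty)$ with
$\sum_v(\alpha(v)+\beta(v))=1$ such that
\begin{equation}\label{adj}
\alpha(u)>0\ \text{ and }\ \beta(v)>0\quad\text{imply}\quad uv\in E(G).
\end{equation}
The {\em hom space} $H(G)$ is its subspace defined by
$\sum_v\alpha(v)=\sum_v\beta(v)=1/2$. On both spaces the involution is
$(\alpha,\beta)\mapsto(\beta,\alpha)$.
\end{defi}

Thus a $\mathbb Z_2$-map from a sphere to either space has the form
$x\mapsto(\alpha_x,\alpha_{-x})$.

\begin{defi} {\rm(\cite{ST})}
A graph $G$ is called {\em topologically $t$-chromatic} when
$\coind(\|B_0(G)\|)\ge t-1$, and {\em strongly topologically $t$-chromatic}
when $\coind(H(G))\ge t-2$.
\end{defi}

The second property implies the first, and the first implies $\chi(G)\ge t$.
Kneser, Schrijver, and generalized Mycielski graphs of chromatic number $t$
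have both. These facts, for which see \cite[Section 2.2]{STV}, are not needed
in our proofs.

\section{Local chromatic number and chords of the sphere}\label{lower}

The bound $\psi(G)\ge\lceil t/2\rceil+1$ for topologically $t$-chromatic graphs
was obtained in \cite{ST} from a theorem of Ky Fan. Under the stronger
hypothesis one gains $1$ for even $t$.

\begin{thm}\label{main} {\rm(\cite{STV})}
Let $t\ge3$. Every strongly topologically $t$-chromatic graph $G$ satisfies
$$\psi(G)\ge\left\lfloor\frac t2\right\rfloor+2.$$
\end{thm}

All the topology in the proof is contained in the following lemma.

\begin{lem}\label{chord}
Let $n\ge1$ and $0\le d\le n/2$ be integers, and let $X\subseteq\R^{n+1}$ be a
union of finitely many affine subspaces of dimension at most $d$. Then for
every continuous map $g:\S^n\to X$ there is an $x\in\S^n$ with $g(x)=g(-x)$.
\end{lem}

\proof
Suppose not. By compactness, $\varepsilon=\min_x|g(x)-g(-x)|$ is positive. Fix
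$p\in\S^n$, and translate $X$ and $g$ so that $g(p)=0$. The sets
$$X-X=\{u-v:u,v\in X\}\quad\text{and}\quad
\R X=\{\lambda u:\lambda\in\R,\ u\in X\}$$
are covered by finitely many affine subspaces of dimension at most $2d$ and
$d+1$, respectively. Both numbers are at most $n$, and finitely many
hyperplanes cannot cover a ball. So we can choose $w\in\R^{n+1}$ with
\begin{equation}\label{w}
|w|<\varepsilon,\qquad w\notin X-X,\qquad w\notin\R X.
\end{equation}

Now consider the chords of the sphere through the point $sp$, as $s$ goes from
$0$ to $1$. For $x\in\S^n$, the ray from $sp$ in direction $x$ leaves the unit
ball at
$$e_s(x)=sp+\Bigl(\sqrt{1-s^2+s^2\langle p,x\rangle^2}
-s\langle p,x\rangle\Bigr)x\in\S^n.$$
This point depends continuously on $(x,s)\in\S^n\times[0,1]$. We have
$e_0(x)=x$, and $e_1(x)=p$ whenever $\langle p,x\rangle\ge0$. Compare the values
of $g$ at the two ends of a chord:
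$$h_s(x)=g(e_s(x))-g(e_s(-x))\in X-X.$$
The map $h_0(x)=g(x)-g(-x)$ is odd, and $|h_0(x)|\ge\varepsilon$. For $s=1$ one
end of every chord is $p$, so $h_1(x)\in X\cup(-X)$.

Perform the following three homotopies one after the other, with $s$ running
from $0$ to $1$ in each:
$$h_0(x)-sw,\qquad h_s(x)-w,\qquad (1-s)h_1(x)-w.$$
None of them has a zero, by the first, second, and third condition in
(\ref{w}), respectively. Together they deform the odd map $h_0$ into the
constant $-w$. This contradicts form (ii) of the Borsuk-Ulam theorem.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{main}.}
Put $n=t-2\ge1$ and $d=\lfloor n/2\rfloor$, and suppose that
$\psi(G)\le\lfloor t/2\rfloor+1=d+2$. Take a proper coloring $c:V(G)\to[m]$
with at most $d+1$ colors on each $N(v)$. Represent color $i$ by the point
$q_i=(i,i^2,\dots,i^{n+1})\in\R^{n+1}$. By the Vandermonde determinant, any
$n+2$ or fewer of these points are affinely independent.

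Let $x\mapsto(\alpha_x,\alpha_{-x})$ be a $\mathbb Z_2$-map $\S^n\to H(G)$, and
set
$$g(x)=2\sum_{v\in V(G)}\alpha_x(v)\,q_{c(v)},\qquad
C(x)=\{c(v):\alpha_x(v)>0\}.$$
Then $g$ is continuous, and $g(x)$ is a convex combination of the points $q_i$
with $i\in C(x)$. There is a vertex $u$ with $\alpha_{-x}(u)>0$, and by
(\ref{adj}) the support of $\alpha_x$ lies in $N(u)$. Hence $|C(x)|\le d+1$. So
$g$ maps into the union $X$ of the affine subspaces spanned by at most $d+1$ of
the points $q_i$.

Since $c$ is proper, (\ref{adj}) also shows that $C(x)$ and $C(-x)$ are
disjoint. They have at most $2d+2\le n+2$ elements together, so affine
independence gives $g(x)\ne g(-x)$ for every $x$. This contradicts
Lemma~\ref{chord}.
\hfill$\Box$

\medskip\noindent
{\it Remark 1.}
A finite $d$-dimensional simplicial complex is realized in $\R^{2d+1}$ by
placing its vertices at the points $q_i$, with $n=2d$. Hence
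Lemma~\ref{chord} also proves the coincidence theorem discussed in the
Introduction, for all finite complexes.
\hfill$\Diamond$

\medskip\noindent
{\it Remark 2.}
Several ingredients have precedents. The general position realization is the
one in \cite[Remark 2]{STV}. Sliding a symmetric family of pairs until one
member of each pair sits at a base point is the idea of Hopf's proof
\cite{Hopf} that a map from a closed Riemannian $n$-manifold to $\R^n$
identifies the ends of a geodesic of any prescribed length; an English account
is in \cite[Section 4]{AKV}. Our chords can also be seen as an explicit form of
the standard deformation of a map $\S^n\to X\times X$ into $X\vee X$. The bound
$\dim(X\times X)\le2d$ is essential in the cohomological proof \cite{Vr} as
well.

In Hopf's argument the difference of the two values stays nonzero during the
sliding by hypothesis. Here the hypothesis concerns diameters only, and $h_s$
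may well vanish for $s>0$. The step that makes the argument work is to replace
the origin by the nearby point $w$, which no difference of two values of $g$
can hit.
\hfill$\Diamond$

\section{The weaker obstruction versus the stronger one}\label{versus}

We turn to the other half of the result of \cite{STV}: for even $t$,
topological $t$-chromaticity does not suffice in Theorem~\ref{main}. The
examples are the same as there.

\begin{defi} {\rm(\cite{EFHKRS})}
For $m\ge k\ge1$ the vertices of the graph $U(m,k)$ are the pairs $(i,A)$,
where $A$ is a $(k-1)$-element subset of $[m]$ and $i\in[m]\setminus A$. Two
vertices $(i,A)$ and $(j,B)$ are adjacent if $i\in B$ and $j\in A$.
\end{defi}

In \cite{STV} the box complex of this graph is compared, through a second
barycentric subdivision, with a smaller complex that contains a Bier sphere.
We write down the required map instead.

\begin{lem}\label{median}
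For $r\ge1$ there is a continuous odd map $y:\S^{2r-1}\to\R^{2r+1}$ such that
every $y(x)$ has at most $r$ positive and at most $r$ negative coordinates, and
$\max_i|y_i(x)|=1$.
\end{lem}

\proof
View $\S^{2r-1}$ as the unit sphere of the hyperplane $\sum_ix_i=0$ in
$\R^{2r+1}$. The median $\mu(x)$ of the $2r+1$ coordinates is a continuous odd
function of $x$. The coordinates are never all equal, so we can take
$$y_i(x)=\frac{x_i-\mu(x)}{\max_j|x_j-\mu(x)|}.$$
At most $r$ coordinates lie strictly on either side of the median.
\hfill$\Box$

\begin{thm}\label{example} {\rm(\cite{STV})}
For every $r\ge1$ the graph $U=U(2r+1,r+1)$ is topologically $2r$-chromatic,
and $\psi(U)=r+1$ is attained by a coloring with $2r+1$ colors. If $r\ge2$,
then $U$ is not strongly topologically $2r$-chromatic.
\end{thm}

\proof
Give $(i,A)$ the color $i$. The colors of its neighbors lie in the $r$-element
set $A$, which does not contain $i$. So the coloring is proper and
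$\psi(U)\le r+1$. Equality holds because the vertices
$(i,[r+1]\setminus\{i\})$, $i\in[r+1]$, form a clique. The last assertion now
follows from Theorem~\ref{main} with $t=2r\ge4$.

It remains to find a $\mathbb Z_2$-map $\S^{2r-1}\to\|B_0(U)\|$. Take $y$ from
Lemma~\ref{median}, write $a^+=\max(a,0)$, and give the vertex $(i,A)$ the
weight
$$\varphi_x(i,A)=\Bigl(y_i(x)-\frac12\Bigr)^{+}
\prod_{l\in[2r+1]\setminus A}\Bigl(y_l(x)+\frac12\Bigr)^{+}.$$
This is continuous in $x$. It is positive exactly when $y_i(x)>1/2$ and $A$
contains every $l$ with $y_l(x)\le-1/2$.

Suppose that $\varphi_x(i,A)>0$ and $\varphi_{-x}(j,B)>0$. Then
$y_j(x)=-y_j(-x)<-1/2$, so $j\in A$. By symmetry $i\in B$. Thus the pair
$(\varphi_x,\varphi_{-x})$ satisfies (\ref{adj}).

Next we check that $Z(x)=\sum_v(\varphi_x(v)+\varphi_{-x}(v))$ is positive. As
$Z(x)=Z(-x)$, we may assume that $y_i(x)=1$ for some $i$. Extend the set of the
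at most $r$ indices $l$ with $y_l(x)<0$ to an $r$-element set
$A\subseteq[2r+1]\setminus\{i\}$. Then $\varphi_x(i,A)>0$.

Therefore $x\mapsto(\varphi_x,\varphi_{-x})/Z(x)$ is the map we need.
\hfill$\Box$

\medskip\noindent
{\it Remark 3.}
Up to radial scaling, the image of $y$ is the Bier sphere used in \cite{STV}.
That it is a star-shaped sphere modulo constant vectors is a special case of a
theorem of Jevti\'c, Timotijevi\'c, and \v{Z}ivaljevi\'c \cite{JTZ}; see also
\cite{JZ}. The proof above needs only the formula for $y$.
\hfill$\Diamond$

\section{Covering the sphere}

Theorems~\ref{main} and \ref{example} are now proved. We add that our two
lemmas also give the covering theorem from which \cite{STV} deduces
Theorem~\ref{main}. Call a set {\em antipode-free} if it contains no pair
$x,-x$. Let $Q(n)$ be the least $k$ such that $\S^n$ has a cover by
antipode-free open sets with each point in at most $k$ of them.

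\begin{cor} {\rm(\cite{IJ,Jaw,Scep})}
$Q(n)=\lfloor n/2\rfloor+2$ for all $n\ge1$.
\end{cor}

\proof
Put $d=\lfloor n/2\rfloor$ and suppose that $Q(n)\le d+1$. By compactness this
is witnessed by a finite cover $A_1,\dots,A_m$. Let $g(x)$ be the convex
combination of the points $q_i$ of Section~\ref{lower} with weights
proportional to ${\rm dist}(x,\S^n\setminus A_i)$. The sets
$C(x)=\{i:x\in A_i\}$ satisfy $|C(x)|\le d+1$ and $C(x)\cap C(-x)=\emptyset$.
So $g$ contradicts Lemma~\ref{chord}, exactly as in the proof of
Theorem~\ref{main}.

For the upper bound let $r=d+1$, so that $\S^n\subseteq\S^{2r-1}$, and take $y$
from Lemma~\ref{median}. The open sets
$$A_0=\{x:\max_iy_i(x)<1\},\qquad A_i=\{x:y_i(x)>0\}\quad(i\in[2r+1])$$
cover the sphere. They are antipode-free, because $y$ is odd and
$\max_i|y_i(x)|=1$. No point lies in more than $r+1=d+2$ of them.
\hfill$\Box$

\end{document}
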